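\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,mathtools,enumitem,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ent}{\mathcal E}
\newcommand{\LL}{\mathcal L}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ve}{\varepsilon}

\begin{document}
\title[Coalescing L\'evy processes]{Coming down from infinity for coalescing L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
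Infinitely many particles move on the line as independent copies of a symmetric
L\'evy process, and two particles merge at a rate given by their intersection
local time. Brownian particles are known to come down from infinity exactly when
the initial configuration is bounded. We determine what happens when the
particles can jump. For a class of motions that contains the symmetric stable
processes of index in $(1,2)$, the system comes down from infinity if and only if
the initial configuration is bounded and has finite Beurling--Carleson entropy.
The criterion is the same for all these motions. A bounded configuration of
infinite entropy fills the whole line at once and is forgotten. We also find the
rate of coming down from infinity and, for stable motions, the speed of divergence.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation and Background}
A particle system comes down from infinity when it can be started with infinitely
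many particles and has only finitely many at every positive time. The basic
example is Kingman's coalescent, in which each pair merges at rate one. Its size
at a small time $t$ is asymptotic to $2/t$, the solution of $v'=-v^2/2$ with
$v(0+)=\infty$; see \cite{Ald,BBL}. For any model of this kind one wants first a
criterion and then a rate.

When the particles move in space, the answer depends on the motion. For random
walks that merge at unit rate when they share a vertex, Limic and Sturm \cite{LS}
proved coming down from infinity on finite graphs. Angel, Berestycki and Limic
\cite{ABL} proved that it fails on every infinite connected graph of bounded
degree, even if all particles start at one vertex. They called this global
divergence. On $\mathbb Z^d$ they showed that a pile of $n$ particles leaves of
order $(\log^* n)^d$ survivors at a fixed time.

In the continuum, Shiga \cite{Shi88} introduced Brownian particles that merge
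according to their intersection local time. Hobson and Tribe \cite{HT} studied
their coming down from infinity on the circle. Barnes, Mytnik and Sun \cite{BMS}
proved that on $\R$ the system comes down from infinity if and only if the initial
configuration is bounded. The rate is the total mass of a singular solution of
$\partial_tv=\frac12\partial_x^2v-\frac12v^2$. Hou and Sun \cite{HS} extended this
to Brownian particles with subcritical pairwise branching.

So a bounded infinite configuration never comes down for walks on $\mathbb Z$, and
always does for Brownian motions. L\'evy particles have a feature of each: they
spread continuously over small scales, and they jump. This leads to the problem
that we solve here.
\begin{equation}\label{question}
\parbox{0.82\textwidth}{\emph{From which configurations do coalescing particles
with jumps come down from infinity? How fast do they do so, and what becomes of
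the other configurations?}}
\end{equation}

Two lines of earlier work bear on \eqref{question}. The first concerns stable
particles that merge \emph{instantly} on contact \cite{DEFKZ,EMS}. Evans, Morris
and Sen \cite{EMS} showed that on $\R$ they form a locally finite set at positive
times. That is a different model, and local finiteness does not decide
\eqref{question}.

The second concerns the fractional heat equation with power absorption. Chen,
V\'eron and Wang \cite{CVW} found that long jumps can make a singular solution
constant in space. Chen and V\'eron \cite{CV} defined initial traces for this
equation and studied which traces are attained. Hughes \cite{Hug} gave nearly
sharp conditions on the singular set in terms of a critical dimension. For
quadratic absorption on the line that dimension is one. Sets of positive length
are not attained, and suitably regular sets of smaller dimension are. This leaves
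undecided the null sets of dimension one, as well as irregular sets. See
\cite{HO} for recent work on supports under discontinuous motion.

To our knowledge, no criterion was known either for \eqref{question} or for the
singular sets of the associated equation. We give one for both.

\subsection{Definition and Main Results}
Let $\xi$ be a symmetric L\'evy process on $\R$, with generator $\LL$, semigroup
$(P_t)$ and characteristic exponent
\[
\Psi(\theta)=\frac a2\theta^2+\int(1-\cos\theta y)\,\nu(\mathrm dy).
\]
We assume the following throughout.
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} For some $\alpha\in(1,2]$, the ratio $\Psi(\theta)/\theta^\alpha$
is bounded away from $0$ and $\infty$ for large $\theta$.
\item\label{H2} The support of $\nu$ has non-empty interior.
\end{enumerate}
Examples are the stable processes of index $\alpha\in(1,2)$ and their truncated
and tempered versions. So is Brownian motion with added jumps that are uniform on
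$[-\ve,\ve]$ and occur at rate $\ve$, however small $\ve>0$ is.

Let $(x_i)$ be a non-empty finite or infinite list of points, with repetitions
allowed, and put $\mu=\sum_i\delta_{x_i}$. Let $\xi^i$ be independent copies of
$\xi$ started at $x_i$. By \ref{H1} and \cite[Section V.1]{Ber}, the limits
\[
L^{ij}_t=\lim_{\ve\downarrow0}\frac1{2\ve}\int_0^t
\mathbf 1_{\{|\xi^i_s-\xi^j_s|<\ve\}}\dd s
\]
exist in $L^2$, locally uniformly in $t$, and are continuous in $t$. Following
Tribe \cite{Tri}, take independent standard exponential variables $\mathbf e_j$
and define inductively
\[
\zeta_1=\infty,\qquad
\zeta_j=\inf\Big\{t:\sum_{i<j}L^{ij}_{t\wedge\zeta_i}\ge\mathbf e_j\Big\},\qquad
Z_t=\sum_{j:\,t<\zeta_j}\delta_{\xi^j_t}.
\]
Thus each living pair merges at rate $\mathrm dL^{ij}$. The first $n$ particles
form the system started from $\mu_n=\sum_{i\le n}\delta_{x_i}$, and $Z_t(\R)$ is
non-increasing in $t$. For Brownian motion this is the model of \cite{BMS}.

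Write $\lambda$ for Lebesgue measure and $B(x,r)=(x-r,x+r)$. Define the
\emph{crowding radius} and the \emph{entropy} of $\mu$ by
\begin{gather*}
r_\mu(x)=\inf\{r>0:\mu(B(x,r))\ge1/r\},\\
\Ent(\mu)=\int_\R\log^+\frac1{r_\mu(x)}\dd x
=\int_0^1\lambda(r_\mu<r)\frac{\mathrm dr}r.
\end{gather*}
The function $r_\mu$ is $1$-Lipschitz, and $r_\mu\ge\dist(\cdot,\supp\mu)$.

We say that $\mu$ \emph{fills} a closed set $\Lambda$ if every $x_i$ lies in
$\Lambda$ and $\mu(O)=\infty$ for every open $O$ that meets $\Lambda$. Then
$r_\mu=\dist(\cdot,\Lambda)$. If $\Lambda$ is compact, the entropy is finite
exactly when
\[
\lambda(\Lambda)=0\quad\text{and}\quad\sum_J\lambda(J)\log\frac1{\lambda(J)}<\infty,
\]
where $J$ runs over the bounded components of $\R\setminus\Lambda$. Such sets are
called \emph{Beurling--Carleson sets}. They first appeared as boundary zero sets
of H\"older continuous analytic functions \cite{Beu,Car}.

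\begin{theorem}\label{thm:main}
We have $\E[Z_t(K)]<\infty$ for every $t>0$ and compact $K$. Moreover:
\begin{enumerate}[label=\emph{(\roman*)}]
\item If $\supp\mu$ is bounded and $\Ent(\mu)<\infty$, then $\E[Z_t(\R)]<\infty$
for all $t>0$. Hence $\PP(Z_t(\R)<\infty,\ \forall t>0)=1$.
\item If $\supp\mu$ is unbounded or $\Ent(\mu)=\infty$, then
$\PP(Z_t(\R)=\infty,\ \forall t>0)=1$.
\item If $\supp\mu$ is bounded and $\Ent(\mu)=\infty$, then $(Z_t)_{t>0}$ has the
same finite-dimensional distributions as a system whose initial configuration
fills $\R$.
\end{enumerate}
\end{theorem}

The rate is described by the equation
\begin{equation}\label{pde}
\partial_tv=\LL v-\tfrac12v^2,\qquad t>0,\ x\in\R.
\end{equation}
Let $V_t(m)$ be its non-negative mild solution with initial value $m$, which is
either a finite measure or a bounded non-negative function; see
Section~\ref{sec:pde}. Let $v^\mu_t$ be the increasing limit of $V_t(\mu_n)$.

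\begin{theorem}\label{thm:rate}
Suppose that $\mu(\R)=\infty$, $\supp\mu$ is bounded and $\Ent(\mu)<\infty$. Then
$\|v^\mu_t\|_1$ is finite for $t>0$ and tends to infinity as $t\downarrow0$, and
\[
Z_t(\R)/\|v^\mu_t\|_1\longrightarrow1\quad\text{in }L^1\text{ as }t\downarrow0.
\]
\end{theorem}

For stable motions, the entropy also gives the size of the population at a fixed
time, uniformly over configurations.

\begin{theorem}\label{thm:div}
Let $\Psi(\theta)=|\theta|^\alpha$ with $\alpha\in(1,2)$, and let $t>0$. There is
$C=C(\alpha,t)$ such that, for every configuration $\mu$ in $[-1,1]$,
\[
C^{-1}(1+\Ent(\mu))^{\frac1{1+\alpha}}\le\E[Z_t(\R)]
\le C(1+\Ent(\mu))^{\frac1{1+\alpha}}.
\]
\end{theorem}

The proofs use the Wright--Fisher equation driven by space-time white noise,
\begin{equation}\label{spde}
\partial_tu=\LL u+\sqrt{u(1-u)}\,\dot W,\qquad u_0=f\in\mathcal C,
\end{equation}
where $\mathcal C$ is the set of continuous functions from $\R$ to $[0,1]$. We
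write $\mathbf P_f$ and $\mathbf E_f$ for the law and expectation of the solution
constructed in Lemma~\ref{lem:dual}.

By a \emph{solution} of \eqref{pde} we mean a function $v\ge0$ such that $v_s$ is
bounded and $v_{s+t}=V_t(v_s)$ for all $s,t>0$. A point is \emph{singular} for $v$
if $\int_Ov_t\to\infty$ as $t\downarrow0$ for each of its open neighborhoods $O$.
We say that $v$ has \emph{initial trace} $(\Lambda,0)$ if every point of $\Lambda$
is singular and $\int_Kv_t\to0$ for every compact $K\subset\R\setminus\Lambda$.

\begin{corollary}\label{cor}
Let $\Lambda\ne\varnothing$ be compact and let $t>0$.
\begin{enumerate}[label=\emph{(\roman*)}]
\item If $\Lambda$ is a Beurling--Carleson set, then \eqref{pde} has a solution
with initial trace $(\Lambda,0)$. For constant $f\in(0,1)$ we have
$\mathbf P_f(u_t|_\Lambda=0)>0=\mathbf P_f(u_t\equiv0)$.
\item Otherwise, a solution of \eqref{pde} that is singular on $\Lambda$ is
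singular everywhere, and $\mathbf P_f(u_t|_\Lambda=0,\ u_t\not\equiv0)=0$ for every
$f\in\mathcal C$.
\end{enumerate}
\end{corollary}

For the Laplacian, in contrast, every closed set is the singular set of a solution
\cite{LG,MV}. Beurling--Carleson sets are also known to play a role for some
semilinear elliptic equations in the disc \cite{IN}.

\begin{remark}
Theorem~\ref{thm:main}(i) and Theorem~\ref{thm:rate} do not use \ref{H2}. We make
no claim about the necessity of finite entropy when the support of $\nu$ has empty
interior.
\end{remark}

\subsection{Examples}
Write $G^\rho=G+B(0,\rho)$ for $G\subset\R$. The next proposition, proved in
Section~\ref{sec:ratefn}, makes the rate explicit.

\begin{proposition}\label{prop:ratefn}
Let $\mu$ fill a compact set $\Lambda\neq\varnothing$, and let $\delta\in[0,1)$. If
$\lambda(\Lambda^r)\le Cr^{1-\delta}$ for $r\le1$, then
$\|v^\mu_t\|_1\le C't^{-(\alpha-1+\delta)/\alpha}$ for $t\le1$. The same holds with
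both inequalities reversed and positive constants.
\end{proposition}

\begin{example}[Small sets]
Infinitely many particles at one point come down from infinity at a rate of order
$t^{-(\alpha-1)/\alpha}$. If $\mu$ fills a compact set of Minkowski dimension
$\delta<1$, the rate is $t^{-(\alpha-1+\delta)/\alpha+o(1)}$. For $\alpha=2$ these
are the exponents of \cite{BMS}.
\end{example}

\begin{example}[An interval]
A configuration that fills $[0,1]$ has infinite entropy, so it spreads over $\R$
at once. The configuration $x_i=i/n$, $1\le i\le n$, has entropy of order $\log n$.
For stable motion its expected number of survivors at a fixed time is therefore of
order $(\log n)^{1/(1+\alpha)}$. This is the counterpart of the $(\log^*n)^d$ law of
\cite{ABL}.
\end{example}

\begin{example}[A convergent sequence]
Put one particle at each of the points $(\log k)^{-\beta}$, $k\ge2$, where
$\beta>0$. Then $\log(1/r_\mu(x))$ is of order $x^{-1/\beta}$ as $x\downarrow0$. So
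the system comes down from infinity if and only if $\beta>1$, although the only
accumulation point is the origin for every $\beta$.
\end{example}

\subsection{Proof Strategy}
The link between the particles and \eqref{pde} is the method of Barnes, Mytnik and
Sun \cite{BMS}, which builds on Tribe \cite{Tri}. One passes by duality to
\eqref{spde} and computes the Doob--Meyer decomposition of
\[
s\mapsto\exp\big(-c\langle u_s,v_{t-s}\rangle\big).
\]
Its drift has a sign wherever $u$ is small. One stops when $u$ becomes large near
the initial configuration. The rest of space contributes an error, which is the
integral of $v^2$ over that region.

For Brownian motion this error is finite because $v$ has Gaussian tails. With
jumps it can be infinite, and the new part of the argument is to decide when. We
bound the error by
\[
A_t=\int_0^t\|v^\mu_s\|_1\dd s,
\]
which measures the number of long jumps made before time $t$. If $\mu$ fills
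$\Lambda$, then $v^\mu_s$ is of order $1/s$ within distance $s^{1/\alpha}$ of
$\Lambda$. This region contributes $\int_0^t\lambda(\Lambda^{s^{1/\alpha}})\dd s/s$
to $A_t$, which explains the entropy.

Particles that have jumped enlarge the crowded region and cause further jumps. We
control this feedback with a cut-off at distance $s^{1/4}$. That distance is large
enough to make the feedback integrable in time, and it changes the entropy
integral only by a constant factor. When the entropy is infinite, the jumps create
an interval of singular points. An interval has infinite entropy itself, so the
singular set spreads over $\R$.

\subsection{Paper Outline}
Section~\ref{sec:main} proves Theorem~\ref{thm:main} and Corollary~\ref{cor}.
Section~\ref{sec:rates} proves Theorems~\ref{thm:rate} and~\ref{thm:div}.
Section~\ref{sec:ratefn} proves Proposition~\ref{prop:ratefn}.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}
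The positive constants $c$ and $C$ may change from line to line. They depend on
the motion, and on any parameters shown as subscripts.

\subsection{The nonlinear equation}\label{sec:pde}
By \ref{H1} and Fourier inversion, $\xi_t$ has a continuous density $p_t$, and
\begin{equation}\label{Gamma}
\Gamma(t):=\int_0^t\|p_s\|_\infty\dd s\le C(t+t^{1-1/\alpha}).
\end{equation}
Put $\Psi^*(\theta)=\sup_{|\eta|\le\theta}\Psi(\eta)$. By \ref{H1} and the
continuity of $\Psi$ at zero,
\begin{equation}\label{Psistar}
\Psi^*(\theta)\le\ve+C_\ve\theta^\alpha,\qquad\ve,\theta>0.
\end{equation}

For a Borel set $H$ with $\nu(H)<\infty$, let $\nu_H$ be the restriction of $\nu$
to $H$. Let $q^H_t\le p_t$ be the density of $\xi_t$ on the event that no jump with
size in $H$ occurs by time $t$. Let $Q^H_t$ be convolution with $q^H_t$, so that
$Q^\varnothing=P$. Consider the linear equation
\begin{equation}\label{lin}
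z_t=Q^H_tm+\int_0^tQ^H_{t-s}(F_s-k_sz_s)\dd s,
\qquad k\ge0,\quad\int_0^T\|k_s\|_\infty\dd s<\infty.
\end{equation}
We use it in $L^1$, with $m$ a finite measure and $F\in L^1([0,T];L^1)$. We also
use it in $L^\infty$, with $m$ bounded and $F\in L^1([0,T];L^\infty)$. In either
case Gronwall's lemma shows that there is only one solution with bounded norm. It
is given by the Feynman--Kac formula, so
\begin{equation}\label{pos}
z\ge0\quad\text{whenever }m\ge0\text{ and }F\ge0.
\end{equation}

Let $z^k$ be the solution with $H=\varnothing$, $F=0$ and $m\ge0$. The same formula
gives
\[
0\le z^k_t\le P_tm,\qquad
|z^k_t-z^{k'}_t|\le P_tm\int_0^t\|k_s-k'_s\|_\infty\dd s.
\]
Since $\|P_tm\|_\infty$ is integrable near $t=0$, Picard iteration shows that
$v\mapsto z^{v/2}$ has a unique fixed point. This is $v=V(m)$, the unique
non-negative solution of
\begin{equation}\label{mild}
v_t=P_tm-\frac12\int_0^tP_{t-s}(v_s^2)\dd s.
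\end{equation}

Uniqueness gives $V_{s+t}(m)=V_t(V_s(m))$. The difference of two solutions $v,w$
satisfies \eqref{lin} with $k=(v+w)/2$, so $V_t(m)$ is increasing in $m$.
Comparison with solutions that are constant in space gives
\begin{equation}\label{2t}
V_t(m)\le2/t.
\end{equation}
If $m$ is finite, then $\|V_s(m)\|_\infty\le m(\R)\|p_s\|_\infty$, and the
Feynman--Kac formula gives
\begin{equation}\label{low}
V_t(m)\ge e^{-m(\R)\Gamma(t)}P_tm.
\end{equation}
For finite $m$ and $\phi\in C_b^2$, equation \eqref{mild} and Dynkin's formula give
\begin{equation}\label{weak}
\langle v_t,\phi\rangle+\frac12\int_0^t\langle v_s^2,\phi\rangle\dd s
=\langle m,\phi\rangle+\int_0^t\langle v_s,\LL\phi\rangle\dd s.
\end{equation}
In particular $\|v_t\|_1$ is non-increasing, tends to $m(\R)$ as $t\downarrow0$,
and $v$ is square integrable in space and time.

By \eqref{2t} and dominated convergence, $v^\mu$ is a solution of \eqref{pde}.
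Every solution is bounded by $2/t$, and $\|v^\mu_t\|_1$ is non-increasing.

\subsection{Proof of Theorem \ref{thm:main} and Corollary \ref{cor}}
We state five lemmas and deduce the theorem from them. They are proved in the next
two subsections.

For $f\in\mathcal C$ and a counting measure $m=\sum_i\delta_{y_i}$, put
$\Phi_f(m)=\prod_i(1-f(y_i))$. Let $\mathcal F_s$ be the history of the particles
up to time $s$.

\begin{lemma}\label{lem:dual}
For $f\in\mathcal C$, equation \eqref{spde} has a $[0,1]$-valued mild solution on
some probability space, continuous on $[0,\infty)\times\R$. With
$\Theta^f_t(m)=\mathbf E_f[\Phi_{u_t}(m)]$, we have for $0<s<t$
\[
\E[\Phi_f(Z_t)]=\Theta^f_t(\mu),\qquad
\E[\Phi_f(Z_t)\mid\mathcal F_s]=\Theta^f_{t-s}(Z_s).
\]
\end{lemma}

For $R\in\N\cup\{\infty\}$, put
$\mathcal V_t(R)=\int_0^t\int_{|x|>R}v^\mu_s(x)^2\dd x\dd s$, so that
$\mathcal V_t(\infty)=0$.

\begin{lemma}\label{lem:comp}
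For $f\in\mathcal C$ and $t>0$,
\begin{equation}\label{upper}
\E[\Phi_f(Z_t)]\le e^{-\langle v^\mu_t,f\rangle}.
\end{equation}
If moreover $0<\gamma<1$, $f\le\gamma/2$, $t<T$ and $\supp\mu\subset[-R,R]$, then
\begin{equation}\label{lower}
\E[\Phi_f(Z_t)]\ge e^{-\langle v^\mu_t,f\rangle/(1-\gamma)}
-\frac{\|f\|_\infty\mathcal V_t(R)}{2(1-\gamma)}
-C_{\gamma,T}\min(\|f\|_1,R\|f\|_\infty).
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:flux}
For every closed $G\subset\R$ and $\rho,t>0$,
\begin{equation}\label{cut}
\int_{\R\setminus G^\rho}v^\mu_t
+\frac12\int_0^t\int_{\R\setminus G^\rho}(v^\mu_s)^2\dd x\dd s
\le\mu(\R\setminus G)+C\Psi^*(1/\rho)A_t.
\end{equation}
If $\supp\mu\subset[-R_0,R_0]$, then
\begin{equation}\label{flux}
A_1\le C_{R_0}(1+\Ent(\mu)).
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:sat}
There are $c,K>0$ such that, for $0<r\le1$, $t=r^\alpha$ and Borel $G$,
\[
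\int_{G^{Kr}}v_t\ge c\,\lambda(G)/t
\]
in each of the following cases:
\begin{enumerate}[label=\emph{(\alph*)}]
\item $v=v^\mu$ and $G\subset\{r_\mu<r\}$;
\item $v$ is a solution of \eqref{pde} with singular set $S$, and $G\subset S^r$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:prop}
Let $v$ be a solution of \eqref{pde} with $\int_0^1\int_{-R}^Rv=\infty$ for some
finite $R$. Then every point of $\R$ is singular for $v$.
\end{lemma}

\begin{proposition}\label{prop:mom}
Let $\phi\in\mathcal C$, $0<\gamma<1$, $0<t<T$ and $\supp\mu\subset[-R,R]$. Then
\[
\langle v^\mu_t,\phi\rangle\le\E\langle Z_t,\phi\rangle
\le\frac{\langle v^\mu_t,\phi\rangle+\frac12\mathcal V_t(R)}{1-\gamma}
+C_{\gamma,T}\min(\|\phi\|_1,R).
\]
\end{proposition}
\begin{proof}
The quotient $(1-\Phi_{\ve\phi}(Z_t))/\ve$ is at most $\langle Z_t,\phi\rangle$ and
converges to it as $\ve\downarrow0$. Apply \eqref{upper} and \eqref{lower} with
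$f=\ve\phi$, and use Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition~\ref{prop:mom} with $R=\infty$ and compactly supported $\phi$, together
with \eqref{2t}, shows that $\E[Z_t(K)]<\infty$ for compact $K$.

(i) By \eqref{flux}, $A_1<\infty$. Since $\|v^\mu_t\|_1$ is non-increasing, it is
finite for all $t>0$, and so is $A_t$. Take an integer $R$ with
$\supp\mu\subset G=[-R/2,R/2]$. Then \eqref{cut} with $\rho=R/2$ gives
\begin{equation}\label{tail}
\int_{|x|>R}v^\mu_t+\frac12\mathcal V_t(R)\le C\Psi^*(2/R)A_t.
\end{equation}
Proposition~\ref{prop:mom} with $\phi=1$ now gives $\E[Z_t(\R)]<\infty$. The
statement for all times at once follows because $Z_t(\R)$ is non-increasing.

(iii) Let $\supp\mu\subset[-R_0,R_0]$ and $R=R_0+1+K$. Lemma~\ref{lem:sat}(a) gives
\begin{equation}\label{fluxlow}
\int_{-R}^Rv^\mu_t\ge\frac ct\,\lambda(r_\mu<t^{1/\alpha}),\qquad0<t\le1.
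\end{equation}
The right side integrates to $c\alpha\Ent(\mu)=\infty$. By Lemma~\ref{lem:prop},
every point is singular for $v^\mu$.

Fix $f\in\mathcal C$ and $0<s<t$. By Lemma~\ref{lem:dual}, Fubini's theorem and
\eqref{upper} applied to the function $u_{t-s}$,
\[
\E[\Phi_f(Z_t)]=\mathbf E_f\big[\E[\Phi_{u_{t-s}}(Z_s)]\big]
\le\mathbf E_f\big[e^{-\langle v^\mu_s,u_{t-s}\rangle}\big].
\]
If $u_t\not\equiv0$, then by continuity $u_{t-s}$ is bounded below by a positive
constant on some interval for all small $s$. Hence
$\langle v^\mu_s,u_{t-s}\rangle\to\infty$ as $s\downarrow0$ on this event, and
$\E[\Phi_f(Z_t)]\le\mathbf P_f(u_t\equiv0)$. The reverse inequality is immediate
from Lemma~\ref{lem:dual}. Thus
\begin{equation}\label{forget}
\E[\Phi_f(Z_t)]=\mathbf P_f(u_t\equiv0).
\end{equation}

A configuration $\mu'$ that fills $\R$ satisfies
$\Phi_{u_t}(\mu')=\mathbf 1_{\{u_t\equiv0\}}$, so \eqref{forget} holds for it too.
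The functionals $\Phi_f$ determine the law of a locally finite point process. So
the two systems have the same law at each positive time. By Lemma~\ref{lem:dual}
they are Markov with the same transition probabilities, which proves (iii).

(ii) Suppose that $\supp\mu$ is unbounded. By \eqref{low},
$v^\mu_t\ge e^{-\Gamma(t)}p_t(\cdot-x_i)$ for every $i$, so $\|v^\mu_t\|_1=\infty$.
Then \eqref{upper} with $f=1/2$ gives $\E[2^{-Z_t(\R)}]=0$. By monotonicity,
almost surely $Z_t(\R)=\infty$ for all $t$. The remaining case reduces to this one
by (iii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $\mu$ fill $\Lambda$. Lemma~\ref{lem:dual} gives
$\E[\Phi_f(Z_t)]=\mathbf P_f(u_t|_\Lambda=0)$.

(i) By \eqref{weak},
$\liminf_{s\downarrow0}\langle v^\mu_s,\phi\rangle\ge\langle\mu_n,\phi\rangle$ for
all $n$ and all non-negative $\phi\in C_b^2$. So each point of $\Lambda$ is
singular. By \eqref{flux}, $A_s\to0$ as $s\downarrow0$. Then \eqref{cut} with
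$G=\Lambda$ shows that $v^\mu$ has initial trace $(\Lambda,0)$.

For constant $f\in(0,1)$ we have $\E[(1-f)^{Z_t(\R)}]>0$ by
Theorem~\ref{thm:main}(i). For a configuration that fills $\R$, the same
expectation equals $\mathbf P_f(u_t\equiv0)$, and it vanishes by
Theorem~\ref{thm:main}(ii).

(ii) Let $v$ be singular on $\Lambda$. Lemma~\ref{lem:sat}(b) with $G=\Lambda^r$
shows that $\int_0^1\int_{-R}^Rv=\infty$ for large $R$, so Lemma~\ref{lem:prop}
applies. The claim about $u$ follows from \eqref{forget}.
\end{proof}

\subsection{Proofs of Lemmas \ref{lem:dual} and \ref{lem:comp}}
Put $\sigma(z)=\sqrt{(z(1-z))^+}$. The mild form of \eqref{spde} is $u_t=P_tf+N_t$,
where
\[
N_t(x)=\int_0^t\!\!\int p_{t-s}(x-y)\sigma(u_s(y))\,W(\mathrm ds\dd y)
\]
is a Walsh integral \cite{Wal}. The duality is due to Shiga \cite{Shi88} in the
Brownian case; see also \cite{AT}. We include a proof that covers our motions.

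\begin{proof}[Proof of Lemma \ref{lem:dual}]
\emph{Step 1: increments.} Let $z=(t,x)$ and $z'=(t',x')$ lie in $[0,T]\times\R$,
with $|x-x'|\le1$. Set $p_r=0$ for $r\le0$. By Plancherel's theorem and \ref{H1},
\begin{multline*}
\int_0^T\!\!\int\big(p_{t-s}(x-y)-p_{t'-s}(x'-y)\big)^2\dd y\dd s\\
\le C_T\int\frac{1\wedge\big(|x-x'|^2\theta^2+|t-t'|(1+|\theta|^\alpha)\big)}
{1+|\theta|^\alpha}\dd\theta\le C_T|z-z'|^{1-1/\alpha}.
\end{multline*}
Let $u$ be a $[0,1]$-valued solution, with coefficient $\sigma$ or a smaller one.
Then the squared coefficient is at most $u\le1$, and $\mathbf E_f[u_s]=P_sf$. Also
\[
\int_0^t\!\!\int p_{t-s}(x-y)^2P_sf(y)\dd y\dd s\le\Gamma(t)P_tf(x).
\]
For $q\ge1$, apply the Burkholder--Davis--Gundy inequality, and bound $q-1$ factors
of the quadratic variation deterministically. This gives
\begin{equation}\label{incr}
\begin{split}
\mathbf E_f|N(z)|^{2q}&\le C_{q,T}P_tf(x),\\
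\mathbf E_f|N(z)-N(z')|^{2q}&\le C_{q,T}|z-z'|^{(q-1)(1-1/\alpha)}
\big(P_tf(x)+P_{t'}f(x')\big).
\end{split}
\end{equation}

\emph{Step 2: existence.} The function $\sigma_n=(\sigma-1/n)^+$ is Lipschitz and
vanishes outside $(0,1)$. So the equation with coefficient $\sigma_n$ has a unique
mild solution $u^n$ whose second moments are bounded on bounded time intervals
\cite{FK}. We claim that $0\le u^n\le1$.

Both $w=u^n$ and $w=1-u^n$ solve an equation of the form
\[
w_t(x)=P_tw_0(x)+\int_0^t\!\!\int p_{t-s}(x-y)\eta_s(y)w_s(y)\,W(\mathrm ds\dd y),
\]
with $w_0\ge0$ and $\eta$ bounded and predictable. Let $(e_j)$ be an orthonormal
basis of $L^2(\R)$ made of bounded functions. Let $W^j$ be the corresponding
Brownian motions, and let $\Pi_k$ be the projection on $e_1,\dots,e_k$. Averaging
over an independent copy of $\xi$ started at $x$, define
\begin{multline*}
w^k_t(x)=E_x\Big[w_0(\xi_t)\exp\sum_{j\le k}
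\Big(\int_0^t(\eta_se_j)(\xi_{t-s})\dd W^j_s\\
-\frac12\int_0^t(\eta_se_j)^2(\xi_{t-s})\dd s\Big)\Big]\ge0.
\end{multline*}
Use It\^o's formula, the stochastic Fubini theorem and the Markov property at time
$t-s$. They show that $w^k$ solves the equation of $w$ with the integrand replaced
by its image under $\Pi_k$. Hence the mean square $\Delta_k(t,x)$ of
$w^k_t(x)-w_t(x)$ is bounded for $t\le T$ and satisfies
\[
\Delta_k(t,x)\le\|\eta\|_\infty^2\int_0^t\!\!\int p_{t-s}(x-y)^2\Delta_k(s,y)\dd y\dd s
+\ve_k(t,x).
\]
Here $\ve_k$ is the variance of the part of the stochastic integral for $w$ that
$\Pi_k$ removes. It tends to zero pointwise and boundedly. By Gronwall's lemma the
$\Delta_k$ are uniformly bounded. By Fatou's lemma, $\limsup_k\Delta_k$ satisfies
the homogeneous inequality, so it vanishes. Thus $w\ge0$, and the claim follows.

By \eqref{incr}, the laws of the $u^n$ are tight in $C([0,\infty)\times\R)$. Since
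$\sigma_n\to\sigma$ uniformly, any limit point solves \eqref{spde}, by the standard
argument in the proof of \cite[Theorem 2.6]{Shi94}.

\emph{Step 3: finitely many particles.} Let
$\boldsymbol\xi=(\xi^1,\dots,\xi^n)$ start from $\mathbf x\in\R^n$, and let
$\boldsymbol\xi^{\hat j}$ omit the $j$th coordinate. The definition of $L^{ij}$
gives
\begin{multline}\label{revuz}
\E\int_0^tg(s,\boldsymbol\xi_s)\dd L^{ij}_s\\
=\int_0^t\!\!\int g(s,\mathbf y)\big|_{y_j=y_i}\,p_s(y_i-x_j)
\prod_{k\ne j}p_s(y_k-x_k)\dd y_k\dd s
\end{multline}
for bounded continuous $g$, and hence for bounded Borel $g$.

Put $h_n(t,\mathbf x)=\mathbf E_f\prod_{i\le n}(1-u_t(x_i))$. The processes
$s\mapsto P_{t-s}(1-u_s)(x_i)$ are bounded martingales. Apply It\^o's formula to
their product, and use $u(1-u)=(1-u)-(1-u)^2$ and \eqref{revuz}. We obtain
\begin{multline}\label{volterra}
h_n(t,\mathbf x)=\E[h_n(0,\boldsymbol\xi_t)]\\
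+\sum_{i<j}\E\int_0^t\big(h_{n-1}(t-s,\boldsymbol\xi^{\hat j}_s)
-h_n(t-s,\boldsymbol\xi_s)\big)\dd L^{ij}_s.
\end{multline}

Let $\tilde h_n(t,\mathbf x)=\E[\Phi_f(Z_t)]$ for the system started from
$\mathbf x$, and put $L=\sum_{i<j}L^{ij}$. Decomposing at the first merger gives
\[
\tilde h_n(t,\mathbf x)=\E\Big[e^{-L_t}\tilde h_n(0,\boldsymbol\xi_t)
+\sum_{i<j}\int_0^te^{-L_s}\tilde h_{n-1}(t-s,\boldsymbol\xi_s^{\hat j})\dd L^{ij}_s\Big].
\]
Insert $e^{-L_s}=1-\int_0^se^{-(L_s-L_r)}\dd L_r$ and use the Markov property at
time $r$. This shows that $\tilde h_n$ also solves \eqref{volterra}, with the same
initial value. By \eqref{revuz}, $d_n(t)=\sup_{\mathbf x}|h_n-\tilde h_n|$ satisfies
$d_1=0$ and
\[
d_n(t)\le\binom n2\int_0^tp_{2s}(0)\,(d_{n-1}+d_n)(t-s)\dd s.
\]
Induction and Gronwall's lemma give $d_n=0$. This is the first identity of the
lemma for finite systems. The second follows from the Markov property.

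\emph{Step 4: infinitely many particles.} Particles with labels above $n$ do not
affect the first $n$. The counting measure of the survivors among the first $n$
increases to $Z_t$. Both identities therefore pass to the limit.
\end{proof}

The next proof follows the method of \cite[Section 2.3]{BMS}.

\begin{proof}[Proof of Lemma \ref{lem:comp}]
By monotone convergence we may assume that $\mu$ is finite. Write $v=V(\mu)$ and
\[
M_s=\langle v_t,f\rangle+\frac12\int_0^s\langle v_{t-r}^2,u_r\rangle\dd r
+\int_0^s\!\!\int v_{t-r}\,\sigma(u_r)\dd W,\qquad0\le s\le t.
\]
This is a continuous semimartingale, because $v$ is square integrable. With
$v_0=\mu$, equation \eqref{mild} gives
\[
v_{t-r}=P_{s-r}v_{t-s}-\frac12\int_r^sP_{q-r}(v_{t-q}^2)\dd q,\qquad r<s\le t.
\]
Insert this in the stochastic integral and apply the stochastic Fubini theorem.
The result is $M_s=\langle v_{t-s},u_s\rangle$ almost surely, for each $s$. In
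particular $M\ge0$ and $M_t=\sum_iu_t(x_i)$.

Let $\gamma\in[0,1)$ and $b=1/(1-\gamma)$. By It\^o's formula,
\begin{equation}\label{DM}
e^{-bM_s}-\frac{b^2}2\int_0^se^{-bM_r}
\big\langle v_{t-r}^2,\,u_r(\gamma-u_r)\big\rangle\dd r
\end{equation}
is a martingale. For $\gamma=0$, this shows that $e^{-M}$ is a supermartingale.
Since $1-z\le e^{-z}$, Lemma~\ref{lem:dual} gives \eqref{upper}.

For \eqref{lower}, let $\tau$ be the first time $s$ at which
$\sup_{|x|\le R}N_s(x)>\gamma/2$. Before $\tau$ we have $u\le\gamma$ on $[-R,R]$,
so $u(\gamma-u)\ge0$ there. Elsewhere we use $u(\gamma-u)\ge-(1-\gamma)u$ and
$\mathbf E_f[u_r]\le\|f\|_\infty$. Optional stopping in \eqref{DM} gives
\[
\mathbf E_f[e^{-bM_{\tau\wedge t}}]
\ge e^{-b\langle v_t,f\rangle}-\frac b2\|f\|_\infty\mathcal V_t(R).
\]
Since $1-z\ge e^{-bz}$ for $0\le z\le\gamma$, we have
$\Phi_{u_t}(\mu)\ge e^{-bM_t}$ on $\{\tau>t\}$. Therefore
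\[
\E[\Phi_f(Z_t)]\ge\mathbf E_f[e^{-bM_{\tau\wedge t}}]-\mathbf P_f(\tau\le t).
\]

It remains to bound the last probability. Fix $q$ with $(q-1)(1-1/\alpha)\ge5$, and
let $D_j=[0,T]\times[j,j+1]$. The fractional Sobolev embedding
\cite[Theorem 8.2]{DPV} gives
\[
\sup_{D_j}|N|^{2q}\le C_T\int_{D_j}|N|^{2q}
+C_T\int_{D_j}\int_{D_j}\frac{|N(z)-N(z')|^{2q}}{|z-z'|^5}\dd z\dd z'.
\]
By \eqref{incr}, the right side has expectation at most
$C_T\int_{D_j}P_sf(x)\dd s\dd x$. Markov's inequality and summation over $j$ give
\[
\mathbf P_f(\tau\le t)\le C_{\gamma,T}\int_0^T\!\!\int_{-R}^RP_sf(x)\dd x\dd s
\le C_{\gamma,T}\min(\|f\|_1,R\|f\|_\infty).\qedhere
\]
\end{proof}

\subsection{Proofs of Lemmas \ref{lem:flux}--\ref{lem:prop}}

\begin{proof}[Proof of Lemma \ref{lem:flux}]
Mollify the indicator of $\R\setminus G^{\rho/2}$ at scale $\rho/4$. This gives a
function $\phi$ with values in $[0,1]$ that vanishes on $G$, equals one outside
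$G^\rho$, and satisfies $|\phi''|\le C\rho^{-2}$. By symmetry of $\nu$ and the bound
$1-y^{-1}\sin y\ge c(1\wedge y^2)$,
\[
|\LL\phi|\le C\Big(\frac a{\rho^2}+\int\Big(1\wedge\frac{y^2}{\rho^2}\Big)\nu(\mathrm dy)\Big)
\le C\rho\int_0^{1/\rho}\Psi(\theta)\dd\theta\le C\Psi^*(1/\rho).
\]
Now \eqref{cut} follows from \eqref{weak} for $\mu_n$, and then for $\mu$ by
monotone convergence.

Fix $n$ and put $A(t)=\int_0^t\|V_s(\mu_n)\|_1\dd s$, which is finite. Apply
\eqref{cut} to $\mu_n$, and use \eqref{2t} on $G^\rho$. This gives
\begin{equation}\label{ode}
A'(t)\le\frac2t\lambda(G^\rho)+\mu(\R\setminus G)+C\Psi^*(1/\rho)A(t)
\end{equation}
for every closed $G$ and every $\rho>0$.

For $t\le1$ choose $\rho=t^{1/4}$ and $G=\{r_\mu\le\rho\}$. Since $r_\mu$ is
$1$-Lipschitz, $G^\rho\subset\{r_\mu<2\rho\}$. Cover $[-R_0,R_0]$ by
$C_{R_0}/\rho$ intervals of length $\rho/2$. If one of them contains a point
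$x\notin G$, then it lies in $B(x,\rho)$ and has $\mu$-mass less than $1/\rho$. So
$\mu(\R\setminus G)\le C_{R_0}\rho^{-2}$. Also $\Psi^*(1/\rho)\le C\rho^{-2}$. Thus
\[
A'(t)\le\frac2t\lambda(r_\mu<2t^{1/4})+C_{R_0}t^{-1/2}(1+A(t)).
\]
Since $t^{-1/2}$ is integrable on $(0,1)$, Gronwall's lemma gives
\[
1+A(1)\le C_{R_0}\Big(1+\int_0^2\lambda(r_\mu<r)\frac{\mathrm dr}r\Big)
\le C_{R_0}(1+\Ent(\mu)).
\]
The last step uses $\lambda(r_\mu<2)\le2R_0+4$. Let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:sat}]
Let $\xi_0=0$. The truncation inequality for characteristic functions gives
$\PP(|\xi_s|>\rho)\le Cs\Psi^*(2/\rho)$. By \eqref{Psistar} we can therefore fix $K$
so that
\[
\PP(|\xi_s|\le(K-1)r)\ge1/2\qquad\text{for }s\le r^\alpha\le1.
\]

Suppose that $m$ is a finite measure or a bounded function, with
$m(B(x,r))\ge r^{1-\alpha}$. Let $m'\le m$ be the multiple of $m|_{B(x,r)}$ of mass
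$r^{1-\alpha}$. By \eqref{Gamma}, $r^{1-\alpha}\Gamma(r^\alpha)\le C$. So
monotonicity and \eqref{low} give
\begin{equation}\label{seed}
\int_{B(x,Kr)}V_s(m)\ge c\int_{B(x,Kr)}P_sm'\ge cr^{1-\alpha},\qquad0<s\le r^\alpha.
\end{equation}

Let $x\in G$. In case (a), $\mu(B(x,r))>1/r\ge r^{1-\alpha}$, and we apply
\eqref{seed} to $m=\mu_n$ for large $n$. In case (b), there is $s_0\in(0,t)$ with
$\int_{B(x,r)}v_{s_0}\ge r^{1-\alpha}$, and we apply \eqref{seed} to $m=v_{s_0}$ at
time $t-s_0$. In both cases $\int_{B(x,Kr)}v_t\ge cr^{1-\alpha}$. Integration over
$x\in G$ gives
\[
2Kr\int_{G^{Kr}}v_t\ge cr^{1-\alpha}\lambda(G).\qedhere
\]
\end{proof}

For Lemma~\ref{lem:prop} we need to know that mass delivered by jumps is not
absorbed at once.

\begin{lemma}\label{lem:source}
Let $v$ be a solution of \eqref{pde}, let $0<s<t$, and let $\nu(H)<\infty$. Suppose
that $0\le g_r\le\nu_H*v_r$ for $r\in[s,t]$, and that
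$M=\int_s^t\|g_r\|_1\dd r<\infty$. Then
\[
v_t\ge e^{-M\Gamma(t)}\int_s^tQ^H_{t-r}g_r\dd r.
\]
\end{lemma}
\begin{proof}
Decompose $P$ at the last jump with size in $H$ and substitute in \eqref{mild}.
For $r\in[s,t]$ this gives
\[
v_r=Q^H_{r-s}v_s+\int_s^rQ^H_{r-q}\big(\nu_H*v_q-\tfrac12v_q^2\big)\dd q.
\]
Put
\[
h_r=\int_s^rQ^H_{r-q}g_q\dd q,\qquad
\beta(r)=\tfrac12\|h_r\|_\infty,\qquad
w_r=e^{-\int_s^r\beta}h_r.
\]
These functions are bounded, and $\int_s^t\beta\le M\Gamma(t)$. Moreover,
\[
w_r=\int_s^rQ^H_{r-q}\big(e^{-\int_s^q\beta}g_q-\beta(q)w_q\big)\dd q.
\]
So $v-w$ solves \eqref{lin} from time $s$, with $m=v_s$, $k=(v+w)/2$ and
\[
F_q=\big(\nu_H*v_q-e^{-\int_s^q\beta}g_q\big)+\big(\beta(q)-\tfrac12w_q\big)w_q\ge0.
\]
By \eqref{pos}, $v_t\ge w_t$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:prop}]
Let $S$ be the singular set of $v$. Let $D$ be the set of points $x$ such that
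$\int_0^1\int_Ov=\infty$ for every neighborhood $O$ of $x$. By compactness,
$D\ne\varnothing$. Since $v_t\le2/t$, the time interval $(0,1)$ in the definition of
$D$ can be replaced by $(0,t)$ for any $t>0$.

\emph{Step 1: if $x\in D$ and $0\ne y\in\supp\nu$, then $x+y\in S$.} Let
$0<\ve<|y|$ and $H=B(y,\ve)$, so that $0<\nu(H)<\infty$. Fix $M,t>0$. There is
$s\in(0,t)$ with
\[
\nu(H)\int_s^t\int_{B(x,\ve)}v\ge M.
\]
Let $g$ be the multiple of $\nu_H*(v\mathbf 1_{B(x,\ve)})$ with total mass $M$ on
$[s,t]$. It vanishes outside $B(x+y,2\ve)$. Lemma~\ref{lem:source} gives
\[
\int_{B(x+y,3\ve)}v_t\ge Me^{-M\Gamma(t)}\inf_{0<r\le t}\int_{-\ve}^\ve q^H_r.
\]
The right side tends to $M$ as $t\downarrow0$. Since $M$ and $\ve$ are arbitrary,
$x+y\in S$.

\emph{Step 2: the interior of $S$ lies in $D$.} Let $O\subset S$ be a bounded open
interval, and let $G$ be its middle third. By Lemma~\ref{lem:sat}(b),
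$\int_Ov_t\ge c\lambda(G)/t$ for small $t$. Hence $\int_0^1\int_Ov=\infty$.

\emph{Step 3.} By \ref{H2} and symmetry, $\supp\nu\setminus\{0\}$ contains an open
interval $J$ together with $-J$. The sets $D+J$ and $D-J$ are open. They lie in $S$
by Step~1, and hence in $D$ by Step~2. So $D+(J-J)\subset D$. Since $J-J$ is a
neighborhood of zero, $D=\R$. Step~1 then gives $S=\R$.
\end{proof}

\section{Proof of Theorems \ref{thm:rate} and \ref{thm:div}}\label{sec:rates}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
Write $N(t)=\|v^\mu_t\|_1$, which is finite by \eqref{flux} and monotonicity. Since
$N(t)\ge\|V_t(\mu_n)\|_1\to n$ as $t\downarrow0$, we have $N(t)\to\infty$. By
Proposition~\ref{prop:mom} and \eqref{tail},
\[
N(t)\le\E[Z_t(\R)]\le\frac{N(t)}{1-\gamma}+C_{\gamma,\mu},
\qquad0<t\le1,\ 0<\gamma<1.
\]
So $Y_t=Z_t(\R)/N(t)$ satisfies $\E[Y_t]\to1$.

For $\vartheta>0$, apply \eqref{upper} with the constant
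$f=1-e^{-\vartheta/N(t)}$. This gives
$\limsup_{t\downarrow0}\E[e^{-\vartheta Y_t}]\le e^{-\vartheta}$. By Markov's
inequality,
\[
\limsup_{t\downarrow0}\PP(Y_t\le1-\ve)\le e^{-\vartheta\ve},\qquad\ve>0.
\]
Letting $\vartheta\to\infty$, we get $\E[(1-Y_t)^+]\to0$. Finally,
\[
\E|Y_t-1|=\E[Y_t-1]+2\E[(1-Y_t)^+]\longrightarrow0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:div}]
Write $\Ent=\Ent(\mu)$ and $v=v^\mu$. By Theorem~\ref{thm:main} we may assume that
$\Ent<\infty$. In this proof the constants may depend on $t$.

\emph{Upper bound.} By \eqref{flux} and monotonicity, $A_t\le C(1+\Ent)$. Let
$R=\lceil2(1+\Ent)^{1/(1+\alpha)}\rceil$. Since $\Psi^*(2/R)=(2/R)^\alpha$, the
bounds \eqref{2t} and \eqref{tail} give
\[
\|v_t\|_1+\tfrac12\mathcal V_t(R)\le4R/t+CR^{-\alpha}(1+\Ent)\le CR.
\]
Proposition~\ref{prop:mom} with $\phi=1$ and $\gamma=1/2$ gives $\E[Z_t(\R)]\le CR$.

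\emph{Lower bound.} Since $Z_t(\R)\ge1$, we may assume that $\Ent$ is large. Put
$R_1=2+K$. Integrating \eqref{fluxlow} gives
$\int_0^t\int_{-R_1}^{R_1}v\ge c\Ent-C$. So there is $s\in(0,t)$ with
\[
\int_s^t\int_{-R_1}^{R_1}v\ge c\Ent/2.
\]
Let $H=\{|y|\ge1\}$, and let $j$ be an integer with
$R_1+1\le j\le\Ent^{1/(1+\alpha)}$. A jump from $[-R_1,R_1]$ to $[j,j+1]$ has size
between $1$ and $2j$. The density of $\nu$ is a multiple of $|y|^{-1-\alpha}$, so
\[
\int_s^t\int_j^{j+1}\nu_H*v\ge c\,\Ent j^{-1-\alpha}\ge c_1,
\]
where $c_1>0$ does not depend on $j$ or $\mu$.

Choose $K'$ so that $\int_{-K'}^{K'}q^H_r\ge\frac12e^{-t\nu(H)}$ for all $r\le t$.
Apply Lemma~\ref{lem:source} with the multiple of
$\mathbf 1_{[j,j+1]}(\nu_H*v)$ that has total mass $c_1$. It gives
$\int_{j-K'}^{j+1+K'}v_t\ge c$. These intervals have bounded overlap, so summation
over $j$ gives $\|v_t\|_1\ge c\,\Ent^{1/(1+\alpha)}$. The first inequality of
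Proposition~\ref{prop:mom} completes the proof.
\end{proof}

\section{Behavior of the rate function}\label{sec:ratefn}

\begin{proof}[Proof of Proposition \ref{prop:ratefn}]
Put $b=(1-\delta)/\alpha\in(0,1)$. The claimed rate is $t^{b-1}$. Since
$r_\mu=\dist(\cdot,\Lambda)$, the lower bound is immediate from \eqref{fluxlow}.

For the upper bound, fix $n$ and use \eqref{ode} with $G=\Lambda$ and
$\rho=\ell t^{1/\alpha}$, where $\ell\ge1$. We have $\mu(\R\setminus\Lambda)=0$. By
\eqref{Psistar}, for $t\le1$,
\[
A'(t)\le C_{\ell,\Lambda}\,t^{b-1}+C_0\Big(1+\frac1{\ell^\alpha t}\Big)A(t),
\]
where $C_0$ does not depend on $\ell$ or $n$. Choose $\ell$ with
$C_0\ell^{-\alpha}\le b/2$. Then
\[
\frac{\mathrm d}{\mathrm dt}\big(t^{-b/2}e^{-C_0t}A(t)\big)
\le C_{\ell,\Lambda}\,t^{b/2-1}.
\]
The function being differentiated tends to zero as $t\downarrow0$, because
$A(t)\le nt$. Hence $A(t)\le C't^b$, with $C'$ independent of $n$. Let $n\to\infty$.
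Since $\|v^\mu_t\|_1$ is non-increasing, we conclude that
$\|v^\mu_t\|_1\le A_t/t\le C't^{b-1}$.
\end{proof}

\end{document}
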